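\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The partition algebra and symmetric group cohomology]{The partition algebra and the cohomology of the symmetric group in positive characteristic}
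\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the centraliser algebras of the partition algebra, and those of a general linear group of bounded rank, compute extension groups for the symmetric group in every cohomological degree and every characteristic. As a consequence, the cohomology ring of Deligne's category in characteristic $p$ is the stable cohomology ring of the symmetric groups.
\end{abstract}

\section*{Introduction}

The partition algebra $P_r(\delta)$ arose in the work of P.~Martin \cite{Ma} and V.~Jones \cite{Jo} on the Potts model. When $\delta=n$ it acts on the $r$-th tensor power of the permutation module for the symmetric group $\sym_n$, and its centraliser $A_r$ is the image of the group algebra. Letting $n$ grow leads to P.~Deligne's category $\Rep(\sym_t)$ \cite{Del}. Over a field $k$ of characteristic $p$, the blocks of the partition algebra were found by C.~Bowman, M.~De~Visscher and O.~King \cite{BDK}. The abelian category $\Rep(\sym_t)$, which now depends on a $p$-adic integer $t$, has been studied by N.~Harman \cite{Har} and by K.~Ganapathy, N.~Harman and A.~Snowden \cite{GHS}.

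Blocks record which simple modules are joined by chains of extensions. This paper concerns the extension groups themselves, in all degrees. The classical approach to $\Ext^i_{k\sym_n}$ is to compare it with extension groups for a general linear group, as in the work of A.~Kleshchev and D.~Nakano \cite{KN}, D.~Hemmer and D.~Nakano \cite{HN}, and B.~Parshall and L.~Scott \cite{PS}. The isomorphisms obtained there hold for $i$ below a bound depending on $p$. We show that there is no such bound if one compares instead with the centraliser algebras. We treat both $A_r$ and the classical centraliser $B_r=\End_{GL_r}((k^r)^{\otimes n})$. The essential point is that $r$ can be chosen independently of $n$.

Our main result is Theorem \ref{thm:main}. Write $R_r$ for either $A_r$ or $B_r$. Given $s$ and $i$, we find $r\leq r'$, depending on nothing else, such that
\[
\Ext^i_{k\sym_n}(M,N)\;\cong\;\mathrm{im}\big(\Ext^i_{R_r}(M,N)\to\Ext^i_{R_{r'}}(M,N)\big)
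\]
for all $p$, all $n$ and all $R_s$-modules $M$ and $N$. In particular, each extension group between Specht or simple modules with at most $s$ rows is determined by tilting modules for a general linear group whose rank does not grow with $n$. For odd $p$ more is true. We have $\Ext^i_{A_r}(M,N)\cong\Ext^i_{k\sym_n}(M,N)$ as soon as $r\geq 2s+4i-4$ (Theorem \ref{thm:odd}). When $M$ is trivial we obtain an explicit range for both families, which is optimal for infinitely many $r$ (Theorem \ref{thm:sharp}). Passing to the limit, we determine the cohomology of Deligne's category for every $p$ and $t$ (Corollary \ref{cor:ring}):
\[
\Ext^\bullet_{\Rep(\sym_t)}(\one,\one)\;\cong\; H^\bullet(\sym_\infty,\bbf_p).
\]

Several ingredients come from earlier work. The use of the derived inverse Schur functor goes back to S.~Doty, K.~Erdmann and D.~Nakano \cite{DEN}. It was linked to the homology of infinite loop spaces by F.~Cohen, D.~Hemmer and D.~Nakano \cite{CHN}. For odd $p$, a bound on the underived functor is used in \cite{GHS} to realise $\Rep(\sym_t)$ as a quotient of a highest weight category. Our Theorem \ref{thm:vanishing} gives a bound of this kind in every homological degree, by adapting the stability argument of \cite{Ke}. Two related lines of work answer different questions. R.~Nagpal and A.~Snowden \cite{NS} study how cohomology varies with $n$, and R.~Boyd, R.~Hepworth and P.~Patzt \cite{BHP} compute the homology of the partition algebra itself.

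We do not determine decomposition numbers, nor do we give a formula for the dimension of a general extension group. For $p=2$ we make no attempt to optimise $r$ and $r'$.

Sections 1 and 2 collect the known results that we need on the centraliser algebras, the Schur algebra and the homology of symmetric groups. Section 3 reduces the comparison to a statement about Young subgroups, and Section 4 proves the required vanishing theorem. We treat odd characteristic in Section 5 and characteristic two in Section 6. The two cases are combined in Section 7, and Section 8 deals with Deligne's category.

\vspace{0.5cm}

\noindent\textbf{\large Notations:} Throughout, $k$ is a field of characteristic $p>0$ and $G=\sym_n$. Modules are finite dimensional left modules unless stated otherwise. For a composition $\alpha$ of $n$, we write $\sym_\alpha$ for the Young subgroup and $d(\alpha)$ for $n$ minus the number of non-zero parts of $\alpha$. We set
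\[
x_\alpha=\sum_{g\in\sym_\alpha}g,\qquad y_\alpha=\sum_{g\in\sym_\alpha}\sgn(g)g .
\]
The letters $q,r,s$ denote positive integers, except in Section 4, where $s$ may be any integer.

\section{Two families of centraliser algebras}

\subsection*{Schur--Weyl duality}
Let $V=k^n$ be the permutation module for $G$, and let $E_r=k^r$ be the natural module for the group scheme $GL_r$. The group $G$ acts diagonally on $V^{\otimes r}$, and by place permutations on $E_r^{\otimes n}$. Set
\[
A_r=\End_{P_r(n)}(V^{\otimes r}),\qquad B_r=\End_{GL_r}(E_r^{\otimes n}).
\]

\begin{thm}\label{thm:SW}
{\rm (i) \cite{BDM1,BDM2}} The map $kG\to A_r$ is surjective. Its kernel is generated by the elements $y_\alpha$ with $d(\alpha)>r$.

{\rm (ii) \cite{DP}} The map $kG\to B_r$ is surjective. Its kernel is generated by the elements $y_\alpha$ such that $\alpha$ has a part larger than $r$.
\end{thm}

The Specht module $S^\lambda$ and its composition factors are $A_r$-modules if $\lambda_1\geq n-r$. They are $B_r$-modules if $\lambda$ has at most $r$ rows.

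We write $R_r$ when a statement applies to both families. A composition $\alpha$ is \emph{$r$-excluded} if it satisfies the condition in the relevant part of Theorem \ref{thm:SW}. We put $r*s=r+s$ for the family $A_r$ and $r*s=rs$ for the family $B_r$. For $r\leq r'$ the surjections $kG\to R_{r'}\to R_r$ give \emph{inflation} maps
\[
\Ext^i_{R_r}(M,N)\longrightarrow\Ext^i_{R_{r'}}(M,N)\longrightarrow\Ext^i_{kG}(M,N).
\]

\subsection*{Coefficient spaces}
Let $G$ act on the functions $G\to k$ by $(g\phi)(x)=\phi(xg)$. Let $\cO_r$ be the span of the matrix coefficients of $V^{\otimes r}$ or of $E_r^{\otimes n}$, according to the family. Then $\cO_r\cong R_r^*$ is an injective cogenerator for $R_r$. A $kG$-module is an $R_r$-module precisely when its matrix coefficients lie in $\cO_r$. We have
\begin{equation}\label{eq:dual}
\Ext^j_{kG}(M,\cO_r)\cong\Tor_j^{kG}(R_r,M)^*,
\end{equation}
and the inclusion $\cO_r\subseteq\cO_{r'}$ corresponds to the surjection $R_{r'}\to R_r$.

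Both tensor spaces are self-dual. Moreover $V^{\otimes r}\otimes V^{\otimes s}=V^{\otimes(r+s)}$ and $E_r^{\otimes n}\otimes E_s^{\otimes n}\cong E_{rs}^{\otimes n}$. Hence $\cO_r$ is stable under $x\mapsto x^{-1}$, and $\cO_r\cO_s\subseteq\cO_{r*s}$. It follows that duals of $R_r$-modules are $R_r$-modules, and that the tensor product of an $R_r$-module and an $R_s$-module is an $R_{r*s}$-module. We will use the following filtered form of the tensor identity.

\begin{lem}\label{lem:tensor}
Let $U$ be an $R_s$-module, and let $U_0$ be the same vector space with trivial action. Then the inclusion $U\otimes\cO_r\to U\otimes\cO_{r*s*s}$ factors through $U_0\otimes\cO_{r*s}$. The same holds with $U$ and $U_0$ interchanged.
\end{lem}

\begin{proof}
Regard elements of these tensor products as functions $G\to U$, and put $(\theta\phi)(x)=x\phi(x)$. Then $\theta$ is a $G$-isomorphism from $U$-valued functions to $U_0$-valued functions. The matrix coefficients of $x$ and of $x^{-1}$ on $U$ lie in $\cO_s$. So each of $\theta$ and $\theta^{-1}$ takes functions with coordinates in $\cO_q$ to functions with coordinates in $\cO_{q*s}$. The two inclusions are $\theta^{-1}\theta$ and $\theta\theta^{-1}$.
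\end{proof}

\section{Schur algebras and the homology of symmetric groups: a short review}

\subsection*{Quotients of the Schur algebra}
Our references here are \cite{Gr} and \cite{Don}. Let $S=S(n,n)$ be the Schur algebra. Its modules are the strict polynomial functors of degree $n$, evaluated on $E=k^n$. Write $\xi_\alpha$ for the weight idempotents and put $e=\xi_{(1^n)}$. The projective module $S\xi_\alpha$ is the tensor product $\Gamma^\alpha$ of divided powers. We have $eSe=kG$ and $Se=E^{\otimes n}$. Moreover $\xi_\alpha Se\cong x_\alpha kG$ as right $kG$-modules, and $eS\xi_\alpha Se=kGx_\alpha kG$.

For either family, let $S_r$ be the quotient of $S$ by the ideal generated by the $\xi_\alpha$ with $\alpha$ $r$-excluded. An $S$-module is an $S_r$-module precisely when it has no $r$-excluded weight. The partitions which are not $r$-excluded form a set that is closed downwards in the dominance order. So $S_r$ is a generalised Schur algebra, and in particular it is quasi-hereditary. The automorphism $g\mapsto\sgn(g)g$ of $kG$ takes $x_\alpha$ to $y_\alpha$, and therefore induces an isomorphism
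\begin{equation}\label{eq:corner}
eS_re\cong R_r .
\end{equation}

\begin{thm}[{\cite[Appendix]{Don}}]\label{thm:donkin}
If $X$ and $Y$ are $S_r$-modules then $\Ext^u_{S_r}(X,Y)\cong\Ext^u_S(X,Y)$ for all $u$. In particular, taking $Y=S_r^*$, we have $\Tor^S_u(S_r,X)=0$ for $u>0$.
\end{thm}

When $p=2$ there is, for each $m\geq1$, an exact sequence of strict polynomial functors
\begin{equation}\label{eq:troesch}
0\to\Gamma^{2m}\to\Gamma^{1}\otimes\Gamma^{2m-1}\to\dots\to\Gamma^{2m-1}\otimes\Gamma^1\to\Gamma^{2m}\to\Gamma^{m(1)}\to0,
\end{equation}
where $(1)$ denotes the Frobenius twist. It is dual to the injective resolution of $\Sym^{m(1)}$ used in \cite{FS}.

\subsection*{Homology of symmetric groups}
The next two results follow from the description of the homology of $\Omega^\infty\Sigma^\infty X$ in terms of Dyer--Lashof operations; see \cite[Part I, Section 4]{CLM} and \cite[Section 8]{CHN}.

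\begin{thm}\label{thm:sign}
Let $p$ be odd. Then $H_j(\sym_a,\sgn)=0$ unless $a\in\{pm,pm+1\}$ and $j\geq(p-2)m$ for some $m\geq 0$. For such $a$, the group is non-zero when $j=(p-2)m$.
\end{thm}

Indeed, the sum of the groups $H_j(\sym_a,\sgn)$, placed in degree $a+j$, is the homology of $\Omega^\infty\Sigma^\infty S^1$. This is a free graded-commutative algebra. It has one exterior generator with $(a,j)=(1,0)$. All its other generators have $p\mid a$ and $j\geq(p-2)a/p$, and one of them is a polynomial generator with $(a,j)=(p,p-2)$.

\begin{thm}\label{thm:CHN}
Let $p=2$ and let $k$ be algebraically closed. For each $v$, the $S$-module $H_v(G,E^{\otimes n})$ is a direct sum of modules of the form $\Sym^a(E)\otimes F(E)^{(1)}$, where $F$ is a strict polynomial functor of degree $(n-a)/2$.
\end{thm}

Finally, the injective words of length $u$ in $a$ letters span a permutation module $C_u=k[\sym_a/\sym_{a-u}]$, for $0\leq u\leq a$. The alternating sum of the maps deleting one letter makes $C_\bullet$ a complex.

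\begin{thm}[\cite{Far,Ke}]\label{thm:words}
We have $H_u(C_\bullet)=0$ for $u<a$.
\end{thm}

\section{A sufficient condition for comparison}

For a $kG$-module $Z$ define $S$-modules
\[
\mathcal{H}_v(Z)=\Tor_v^{kG}(Se,Z\otimes\sgn).
\]
By the description of $\xi_\alpha Se$ and Shapiro's lemma, their weight spaces are
\begin{equation}\label{eq:weights}
\xi_\alpha\mathcal{H}_v(Z)=H_v(\sym_\alpha,Z\otimes\sgn).
\end{equation}
In particular $e\mathcal{H}_v(Z)=0$ for $v>0$.

\begin{lem}\label{lem:ss}
There is a first quadrant spectral sequence
\[
E^2_{uv}=e\Tor^S_u(S_r,\mathcal{H}_v(Z))\;\Longrightarrow\;\Tor^{kG}_{u+v}(R_r,Z).
\]
It is natural with respect to the surjections $S_{r'}\to S_r$.
\end{lem}

\begin{proof}
Let $Q_\bullet$ be a projective resolution of $Z\otimes\sgn$. Then $X_\bullet=Se\otimes_{kG}Q_\bullet$ is a complex of projective $S$-modules with homology $\mathcal{H}_\bullet(Z)$. Take the hyperhomology spectral sequence for $S_r\otimes_SX_\bullet$ and multiply by $e$. The abutment is the homology of $eS_re\otimes_{kG}Q_\bullet$, which is $\Tor^{kG}_\bullet(R_r,Z)$ by \eqref{eq:corner}.
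\end{proof}

\begin{prop}\label{prop:criterion}
Let $c\geq1$. Suppose that $H_j(\sym_\alpha,Z\otimes\sgn)=0$ for all $0\leq j<c$ and all $r$-excluded $\alpha$. Then $Z$ is an $R_r$-module, and $\Tor^{kG}_j(R_r,Z)=0$ for $1\leq j\leq c$. Moreover, inflation
\[
\Ext^j_{R_r}(Z,N)\longrightarrow\Ext^j_{kG}(Z,N)
\]
is an isomorphism for all $j\leq c$ and all $R_r$-modules $N$.
\end{prop}

\begin{proof}
The action of $x_\alpha$ on $Z\otimes\sgn$ factors through the $\sym_\alpha$-coinvariants. So the hypothesis for $j=0$ shows that $y_\alpha Z=0$ whenever $\alpha$ is $r$-excluded. Thus $Z$ is an $R_r$-module.

By \eqref{eq:weights}, $\mathcal{H}_v(Z)$ is an $S_r$-module for $v<c$. Theorem \ref{thm:donkin} then gives $E^2_{uv}=0$ for $u>0$ and $v<c$. For any $v>0$, the space $E^2_{0v}$ is a quotient of $e\mathcal{H}_v(Z)=0$. Hence $E^2_{uv}=0$ whenever $1\leq u+v\leq c$, and the $\Tor$ groups vanish as claimed.

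Let $Q_\bullet$ be a projective resolution of $Z$ over $kG$. By what we have just proved, the terms of $R_r\otimes_{kG}Q_\bullet$ in degrees at most $c+1$ begin a projective resolution of $Z$ over $R_r$. The last statement follows since $\Hom_{R_r}(R_r\otimes_{kG}Q_\bullet,N)=\Hom_{kG}(Q_\bullet,N)$.
\end{proof}

\section{A vanishing theorem for Young subgroups}

In this section we put $b=2$ if $p$ is odd and $b=3$ if $p=2$. A group generated by disjoint $b$-cycles then has order prime to $p$.

\begin{defn}
Let $U$ be a module for a Young subgroup $Y$, and let $s\geq0$. We say that $U$ has \emph{width at most $s$} if $U^K=0$ for every subgroup $K\leq Y$ generated by $s+1$ disjoint $b$-cycles. For $s<0$, we say that $U$ has width at most $s$ if $U=0$.
\end{defn}

For a composition $\alpha$ we write $w(\alpha)=\sum_l\lfloor\alpha_l/b\rfloor$.

\begin{thm}\label{thm:vanishing}
Let $U$ be a $k\sym_\alpha$-module of width at most $s$. If $w(\alpha)>s+2j$ then $H_j(\sym_\alpha,U)=0$.
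\end{thm}

\begin{proof}
We first take $\sym_\alpha=\sym_a$, and use induction on $j$ and then on $s$. There is nothing to prove if $s<0$. So let $s\geq0$ and $\lfloor a/b\rfloor>s+2j$.

Let $a-b<a'\leq a$, and note that $a'>j$. Apply Theorem \ref{thm:words} to words in $a'$ letters. This gives a spectral sequence with $E^1_{uv}=H_v(\sym_{a'-u},U)$ which converges to zero in total degree $j$. The differentials into position $(0,j)$ start in the positions $(u,j-u+1)$ with $1\leq u\leq j+1$. If $u\geq2$ then $a'-u\geq a-(b-1)-u\geq a-2b(u-1)$, and so
\[
\lfloor(a'-u)/b\rfloor\geq\lfloor a/b\rfloor-2(u-1)>s+2(j-u+1).
\]
By induction on $j$ we get $E^1_{u,j-u+1}=0$ for $u\geq2$. Hence the differential
\[
H_j(\sym_{a'-1},U)\longrightarrow H_j(\sym_{a'},U),
\]
which is induced by inclusion, is surjective.

Composing these maps, we see that $H_j(\sym_{a-b},U)\to H_j(\sym_a,U)$ is surjective. Let $C$ be generated by a $b$-cycle on the last $b$ letters. Our surjection factors through
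\[
H_j(\sym_{a-b}\times C,U)\cong H_j(\sym_{a-b},U^C).
\]
The $\sym_{a-b}$-module $U^C$ has width at most $s-1$, and $\lfloor(a-b)/b\rfloor>s-1+2j$. So this group is zero by induction on $s$. This settles the case of one part.

In general, write $\sym_\alpha=\sym_a\times\sym_\beta$ and use induction on the number of parts. We claim that the $\sym_\beta$-module $U_v=H_v(\sym_a,U)$ has width at most
\[
s_v=s+2v-\lfloor a/b\rfloor .
\]
If $s_v<0$ then $U_v=0$ by the case of one part. Otherwise, let $K\leq\sym_\beta$ be generated by $s_v+1$ disjoint $b$-cycles. As an $\sym_a$-module, $U^K$ has width at most $s-s_v-1=\lfloor a/b\rfloor-2v-1$. Therefore $U_v^K=H_v(\sym_a,U^K)=0$, which proves the claim.

Now $w(\beta)=w(\alpha)-\lfloor a/b\rfloor>s_v+2(j-v)$. By induction, $H_{j-v}(\sym_\beta,U_v)=0$ for all $0\leq v\leq j$. The Lyndon--Hochschild--Serre spectral sequence completes the proof.
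\end{proof}

\section{Comparison in odd characteristic}

We assume in this section that $p$ is odd, and begin with the centraliser of the partition algebra.

\begin{thm}\label{thm:odd}
Let $i\geq1$ and $r\geq2s+4i-4$. Let $M$ be an $A_s$-module and $N$ an $A_r$-module. Then, for every $n$, inflation
\[
\Ext^j_{A_r}(M,N)\longrightarrow\Ext^j_{k\sym_n}(M,N)
\]
is an isomorphism for all $j\leq i$.
\end{thm}

\begin{proof}
Let $K$ be generated by $s+1$ disjoint transpositions. It is conjugate to $\sym_\beta$ with $\beta=(2^{s+1},1^{n-2s-2})$. Since $d(\beta)>s$ we have $y_\beta M=0$, and hence $(M\otimes\sgn)^K=0$. Thus $M\otimes\sgn$ has width at most $s$.

If $\alpha$ is $r$-excluded then
\[
w(\alpha)\geq d(\alpha)/2\geq(r+1)/2>s+2(i-1).
\]
Theorem \ref{thm:vanishing} now shows that Proposition \ref{prop:criterion} applies with $Z=M$ and $c=i$.
\end{proof}

For the trivial module we can do better, and we can treat both families. Define
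\[
c(r)=\begin{cases}(p-2)\lceil(r+1)/p\rceil&\text{for the family }A_r,\\[2pt] (p-2)\lceil r/p\rceil&\text{for the family }B_r.\end{cases}
\]
In both cases $c(r)\geq r/3$.

\begin{thm}\label{thm:sharp}
For every $n$ and every $R_r$-module $N$, inflation
\[
\Ext^j_{R_r}(k,N)\longrightarrow H^j(\sym_n,N)
\]
is an isomorphism for $j\leq c(r)$.

Put $n_0=r+2$ for the family $A_r$ and $n_0=r+1$ for the family $B_r$. If $n_0\equiv0$ or $1\pmod p$, then inflation fails to be surjective for $n=n_0$, $N=\cO_r$ and $j=c(r)+1$.
\end{thm}

\begin{proof}
Suppose that $H_j(\sym_\alpha,\sgn)\neq0$. By the K\"unneth formula and Theorem \ref{thm:sign}, we have $\alpha_l\in\{pm_l,pm_l+1\}$ for each $l$, and $j\geq(p-2)m$ where $m=\sum_lm_l$. It follows that $d(\alpha)\leq pm$, and that every part of $\alpha$ is at most $pm+1$. If $\alpha$ is $r$-excluded, this forces $pm\geq r+1$ for the family $A_r$ and $pm\geq r$ for the family $B_r$. In either case $j\geq c(r)$. So Proposition \ref{prop:criterion} applies with $Z=k$ and $c=c(r)$.

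Now let $n=n_0\in\{pm,pm+1\}$, so that $c(r)=(p-2)m$. The kernel of $kG\to R_r$ is spanned by $y_{(n)}$. Hence
\[
\Tor^{kG}_{c(r)+1}(R_r,k)\cong H_{c(r)}(G,\sgn)\neq0 .
\]
By \eqref{eq:dual} we get $H^{c(r)+1}(G,\cO_r)\neq0$, whereas $\cO_r$ is injective over $R_r$.
\end{proof}

\begin{cor}\label{cor:GL}
Let $M$ and $N$ be $B_s$-modules. Put $r=s\max(s^2,3i)$ and $r'=rs^2$. Then inflation $\Ext^i_{B_r}(M,N)\to\Ext^i_{k\sym_n}(M,N)$ is surjective, and its kernel is the kernel of inflation to $B_{r'}$.
\end{cor}

\begin{proof}
Tensoring an extension with $M^*$ and pulling back along $k\to M^*\otimes M$ gives a map $\Phi$. Tensoring with $M$ and pushing out along evaluation gives a map $\Psi$:
\begin{align*}
\Phi&:\Ext^i_{B_q}(M,N)\to\Ext^i_{B_{qs}}(k,M^*\otimes N)&&(q\geq s),\\
\Psi&:\Ext^i_{B_q}(k,M^*\otimes N)\to\Ext^i_{B_{qs}}(M,N)&&(q\geq s^2).
\end{align*}
These commute with inflation, and their counterparts over $kG$ are mutually inverse. By the naturality of evaluation, $\Psi\Phi$ is inflation from $B_q$ to $B_{qs^2}$.

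By Theorem \ref{thm:sharp}, every class in $H^i(G,M^*\otimes N)$ is inflated from $B_{r/s}$. Applying $\Psi$ gives surjectivity. If $\xi\in\Ext^i_{B_r}(M,N)$ inflates to zero over $kG$, then so does $\Phi\xi$. Theorem \ref{thm:sharp} gives $\Phi\xi=0$, and hence $\Psi\Phi\xi=0$.
\end{proof}

The following example shows that Theorem \ref{thm:odd} does not extend as it stands to the family $B_r$, or to characteristic two.

\begin{example}
The sign module is a $B_{p-1}$-module. Let $r\geq p-1$ and $n=r+1$. The kernel of $kG\to B_r$ is spanned by $y_{(n)}$, so $\Tor_1^{kG}(B_r,\sgn)\cong k$. Thus $\Ext^1_{kG}(\sgn,\cO_r)\neq0$, while $\Ext^1_{B_r}(\sgn,\cO_r)=0$. In characteristic two the same happens for $A_r$ and the trivial module when $n=r+2$.
\end{example}

\section{Comparison in characteristic two}

We now assume that $p=2$. The two families need different arguments.

\subsection*{The general linear group}
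Here we replace the trivial module by a spin module.

\begin{prop}\label{prop:spin}
There is a non-zero $B_2$-module $Z$ such that $\Tor^{kG}_j(B_r,Z)=0$ whenever $j\geq1$ and $r\geq6j$.
\end{prop}

\begin{proof}
Let $Z$ be the Clifford algebra with generators $z_1,\dots,z_{n-1}$ and relations
\[
z_l^2=1,\qquad z_lz_{l+1}+z_{l+1}z_l=1,\qquad z_lz_m=z_mz_l\quad(|l-m|>1).
\]
It has dimension $2^{n-1}$. The element $\gamma=z_lz_{l+1}$ satisfies $1+\gamma+\gamma^2=0$, and hence $\gamma^3=1$. So $Z$ is a $kG$-module on which $(l,l+1)$ acts as left multiplication by $z_l$.

For every $3$-cycle $g$, the element $1+g+g^2$ acts as zero on $Z$. Thus $Z$ is a $B_2$-module of width at most $0$. If $\alpha$ has a part larger than $r\geq6j$, then $w(\alpha)\geq2j$. Theorem \ref{thm:vanishing} shows that Proposition \ref{prop:criterion} applies with $c=j$.
\end{proof}

\subsection*{The partition algebra}
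For the rest of this section, $S_r$ refers to the family $A_r$.

\begin{lem}\label{lem:twist}
Let $F$ and $Y$ be strict polynomial functors of degrees $m$ and $n-2m$. Then $\Tor^S_u(S_r,F^{(1)}\otimes Y)=0$ for $u<m-r$.
\end{lem}

\begin{proof}
Both $F$ and $Y$ have resolutions by sums of tensor products of divided powers. Twisting and tensoring are exact, so we may assume that $F=\Gamma^\beta$ and $Y=\Gamma^\gamma$, where $\beta$ has no zero parts.

Tensor together the resolutions \eqref{eq:troesch} of the functors $\Gamma^{\beta_l(1)}$, and then tensor with $\Gamma^\gamma$. This gives a projective resolution of $F^{(1)}\otimes Y$. Its term of degree $u$ is a sum of modules $\Gamma^\alpha$, where $\alpha$ is the concatenation of $\gamma$ with pairs $(2\beta_l-u_l,u_l)$ such that $\sum_lu_l=u$.

Such a pair contributes $2\beta_l-1$ to $d(\alpha)$ if $u_l=0$, and at least $2\beta_l-2$ otherwise. In both cases it contributes at least $\beta_l-u_l$. Therefore $d(\alpha)\geq m-u$. If $u<m-r$ then $\alpha$ is $r$-excluded, and so $S_r\otimes_S\Gamma^\alpha=0$.
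\end{proof}

\begin{prop}\label{prop:two}
For all $r$ and $i$ there is an integer $r'\geq r$, independent of $n$ and $k$, such that
\[
\Tor^{kG}_j(A_{r'},k)\longrightarrow\Tor^{kG}_j(A_r,k)
\]
is zero for $1\leq j\leq i$.
\end{prop}

\begin{proof}
Everything is defined over $\bbf_2$, so we may assume that $k$ is algebraically closed. Put $m_0=r+i+1$ and $r_1=2m_0$.

Filter $\Sym(E)$ by the powers of the ideal generated by the squares. The associated graded module is $\Lambda(E)\otimes\Sym(E)^{(1)}$. By Theorem \ref{thm:CHN}, the module $H=\mathcal{H}_v(k)$ therefore has a submodule $H'$ with the following property. Both $H'$ and $H''=H/H'$ are filtered by modules $\Lambda^{n-2m}(E)\otimes F(E)^{(1)}$ with $F$ of degree $m$, where $m\geq m_0$ for $H'$ and $m<m_0$ for $H''$.

Lemma \ref{lem:twist} gives $\Tor^S_u(S_r,H')=0$ for $u\leq i$. So for $u\leq i$ the bottom map is injective in the commutative square
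\[
\begin{array}{ccc}
e\Tor^S_u(S_{r_1},H)&\longrightarrow&e\Tor^S_u(S_{r_1},H'')\\[3pt]
\downarrow&&\downarrow\\[3pt]
e\Tor^S_u(S_r,H)&\longrightarrow&e\Tor^S_u(S_r,H'').
\end{array}
\]
Every weight $\alpha$ of $\Lambda^{n-2m}(E)\otimes F(E)^{(1)}$ has at least $n-2m$ non-zero parts, so $d(\alpha)\leq2m$. Hence $H''$ is an $S_{r_1}$-module. The top right corner is then zero for $u>0$ by Theorem \ref{thm:donkin}. It is also zero for $u=0$ and $v>0$, because $eH=0$. So the left vertical map is zero whenever $1\leq u+v\leq i$.

By Lemma \ref{lem:ss}, for $1\leq j\leq i$ the map $\Tor^{kG}_j(A_{r_1},k)\to\Tor^{kG}_j(A_r,k)$ is zero on the associated graded spaces of natural filtrations with at most $i+1$ steps. A composite of $i+1$ such maps is zero. We obtain $r'$ by applying the substitution $r\mapsto2(r+i+1)$ a total of $i+1$ times.
\end{proof}

\section{Comparison in arbitrary characteristic}

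We now allow any $p$ and either family. We call an integer \emph{uniform} if it can be chosen independently of $n$, of $k$ and of the modules involved.

\begin{prop}\label{prop:efface}
For all $r$, $s$ and $i\geq1$ there is a uniform $r'\geq r$ such that
\[
\Ext^i_{kG}(M,\cO_r)\longrightarrow\Ext^i_{kG}(M,\cO_{r'})
\]
is zero for every $R_s$-module $M$.
\end{prop}

\begin{proof}
We start with $M=k$. If $p$ is odd then $H^i(G,\cO_{r'})=0$ for all $r'\geq3i$, by Theorem \ref{thm:sharp}. If $p=2$ and $R_r=A_r$, we use Proposition \ref{prop:two} and \eqref{eq:dual}.

If $p=2$ and $R_r=B_r$, we may increase $r$ so that $r\geq3i$. Let $Z$ be as in Proposition \ref{prop:spin}. By Lemma \ref{lem:tensor}, the inclusion $Z_0^*\otimes\cO_r\to Z_0^*\otimes\cO_{4r}$ factors through $Z^*\otimes\cO_{2r}$. By \eqref{eq:dual} we have $H^i(G,Z^*\otimes\cO_{2r})=0$. As $Z\neq0$, the map $H^i(G,\cO_r)\to H^i(G,\cO_{4r})$ is zero. Taking the largest of the values found in these cases gives a uniform $r'$ for $M=k$.

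For general $M$, choose a uniform $q$ such that $H^i(G,\cO_{r*s})\to H^i(G,\cO_q)$ is zero. The maps $\theta$ and $\theta^{-1}$ in the proof of Lemma \ref{lem:tensor} factor the inclusion as
\[
M^*\otimes\cO_r\longrightarrow M_0^*\otimes\cO_{r*s}\longrightarrow M_0^*\otimes\cO_q\longrightarrow M^*\otimes\cO_{q*s}.
\]
The middle map is zero on $H^i$. So we can take $r'=q*s$.
\end{proof}

\begin{lem}\label{lem:shift}
For all $q\geq s$ and $i\geq0$ there is a uniform integer $f=f(s,q,i)\geq q$ such that the following hold for every $R_s$-module $M$ and every $R_q$-module $N$.
\begin{enumerate}
\item[(a)] Every class in $\Ext^i_{kG}(M,N)$ is inflated from $R_f$.
\item[(b)] A class in $\Ext^i_{R_q}(M,N)$ which inflates to zero over $kG$ already inflates to zero over $R_f$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$, taking $f=q$ when $i=0$. Let $i\geq1$. Embed $N$ in a direct sum of copies of $\cO_q$, and apply Proposition \ref{prop:efface}. This gives a uniform $q'\geq q$ and an exact sequence of $R_{q'}$-modules
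\[
0\to N\to I\to Q\to0,
\]
in which $I$ is injective over $R_{q'}$ and the map $\Ext^i_{kG}(M,N)\to\Ext^i_{kG}(M,I)$ is zero. Write $\partial$ for the connecting maps, which commute with inflation. Put
\[
f_1=f(s,q',i-1),\qquad f=f(s,f_1,i-1).
\]

The map $\partial:\Ext^{i-1}_{kG}(M,Q)\to\Ext^i_{kG}(M,N)$ is surjective. By induction, every class in its source is inflated from $R_{f_1}$. This proves (a).

Let $\xi$ be a class as in (b). Since $I$ is injective over $R_{q'}$, the inflation of $\xi$ to $R_{q'}$ equals $\partial\eta$ for some $\eta\in\Ext^{i-1}_{R_{q'}}(M,Q)$. Over $kG$ we have $\partial\eta=0$, so there $\eta$ is the image of a class in $\Ext^{i-1}_{kG}(M,I)$. By induction, that class is inflated from some $\zeta\in\Ext^{i-1}_{R_{f_1}}(M,I)$.

Let $\bar\zeta$ be the image of $\zeta$ in $\Ext^{i-1}_{R_{f_1}}(M,Q)$. Then $\eta-\bar\zeta$ inflates to zero over $kG$, and hence over $R_f$ by induction. Since $\partial\bar\zeta=0$, we get $\xi=\partial(\eta-\bar\zeta)=0$ over $R_f$.
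\end{proof}

Our main theorem follows by taking $r=f(s,s,i)$ and $r'=f(s,r,i)$.

\begin{thm}\label{thm:main}
Let $R_r$ be either the centraliser $A_r$ of the partition algebra or the centraliser $B_r$ of the general linear group. For all $s\geq1$ and $i\geq0$ there are integers $r'\geq r\geq s$, depending only on $s$ and $i$, with the following property. For every field $k$ of positive characteristic, every $n$ and all $R_s$-modules $M$ and $N$, inflation induces an isomorphism
\[
\mathrm{im}\big(\Ext^i_{R_r}(M,N)\to\Ext^i_{R_{r'}}(M,N)\big)\;\cong\;\Ext^i_{k\sym_n}(M,N).
\]
\end{thm}

For the family $A_r$, the space $\cO_r$ consists of the polynomial functions of degree at most $r$ in the entries of a permutation matrix. This gives a concrete form of the theorem.

\begin{cor}
Let $N$ be an $A_s$-module. Every class in $H^i(\sym_n,N)$ is represented by a cocycle $\sym_n^{\,i}\to N$ which is polynomial of degree at most $r$ in each argument, where $r$ depends only on $s$ and $i$. For odd $p$ we can take $r=\max(s,3i)$.
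\end{cor}

\begin{proof}
The bar complex $\Hom_k(A_r^{\otimes\bullet},N)$ computes $\Ext^\bullet_{A_r}(k,N)$. Inflation identifies it with the subcomplex $\cO_r^{\otimes\bullet}\otimes N$ of the usual cochain complex. Now apply Theorems \ref{thm:main} and \ref{thm:sharp}.
\end{proof}

\section{Limiting cohomology}

In this final section we take $k=\bbf_p$ and work with the family $A_r$.

Fix a non-principal ultrafilter $\cU$ on the positive integers, and let $t\in\mathbb{Z}_p$ be the $p$-adic limit of $n$ along $\cU$. Every $p$-adic integer arises in this way. The ultraproduct of the categories of $k\sym_n$-modules is an abelian tensor category. Its objects are sequences $M=(M_n)$, and $\Hom(M,N)=\prod_\cU\Hom_{k\sym_n}(M_n,N_n)$. Deligne's category $\Rep(\sym_t)$ is the smallest full subcategory which contains the sequence $V$ of permutation modules and is closed under finite direct sums, tensor products and subquotients; see \cite{Har,GHS}. We write $\one$ for its unit object. Extension groups in this category are defined in the sense of Yoneda.

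The next fact is known \cite{Har}. We include a proof which is valid for all $p$.

\begin{lem}\label{lem:length}
The composition length of the $k\sym_n$-module $V^{\otimes r}$ is bounded by an integer $L_r$ which is independent of $n$.
\end{lem}

\begin{proof}
Let $T$ be the direct sum of the tensor products of exterior powers $\Lambda^\gamma(E)$, over all partitions $\gamma$ of $n$ with $\gamma_1\geq n-r$. It is a full tilting module for $S_r$ \cite{Don}. The dimension of $\Hom_S(\Lambda^\gamma(E),\Lambda^{\gamma'}(E))$ is the number of non-negative integer matrices with row sums $\gamma$ and column sums $\gamma'$. So $\dim\End_S(T)$ is bounded independently of $n$.

There are only finitely many $\bbf_p$-algebras of bounded dimension, and each has finitely many quasi-hereditary orderings. By Ringel duality \cite{Ri}, the quasi-hereditary algebras $S_r$ fall into finitely many Morita equivalence classes as $n$ varies. Hence the length of $T$ is bounded.

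Now $e\Lambda^\gamma(E)\otimes\sgn$ is the permutation module on the cosets of $\sym_\gamma$. The module $V^{\otimes r}$ is a direct sum of boundedly many of these, each with $\gamma_1\geq n-r$.
\end{proof}

Let $\cD_r$ be the full subcategory of the ultraproduct whose objects are the sequences of $A_r$-modules of bounded length. It is closed under finite direct sums and subquotients.

\begin{lem}\label{lem:union}
The category $\Rep(\sym_t)$ is the union of the subcategories $\cD_r$. For $M$ and $N$ in $\cD_r$ we have
\[
\Ext^i_{\cD_r}(M,N)\cong{\textstyle\prod_\cU}\Ext^i_{A_r}(M_n,N_n).
\]
\end{lem}

\begin{proof}
Let $P$ be the projective cover over $A_r$ of a simple module $D$. As $V^{\otimes r}$ is faithful over $A_r$, the homomorphisms $P\to V^{\otimes r}$ have zero common kernel. They form a space of dimension $[V^{\otimes r}:D]\leq L_r$. So $P$ embeds in a direct sum of $L_r$ copies of $V^{\otimes r}$, and has length at most $L_r^2$.

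It follows that every object of $\cD_r$ is a subquotient of a finite direct sum of copies of $V^{\otimes r}$. Conversely, $V^{\otimes r}$ lies in $\cD_r$ by Lemma \ref{lem:length}. This proves the first statement.

It also follows that, in each degree, the minimal projective resolutions of the $M_n$ over $A_r$ have bounded length. Together they form a projective resolution of $M$ in $\cD_r$. The second statement follows because ultraproducts are exact.
\end{proof}

\begin{thm}\label{thm:deligne}
For every prime $p$, every $t\in\mathbb{Z}_p$ and all objects $M$ and $N$ of $\Rep(\sym_t)$, the natural map
\[
\Ext^i_{\Rep(\sym_t)}(M,N)\longrightarrow{\textstyle\prod_\cU}\Ext^i_{k\sym_n}(M_n,N_n)
\]
is an isomorphism for all $i\geq0$. These maps respect Yoneda products.
\end{thm}

\begin{proof}
A Yoneda extension, or an equivalence between two of them, involves only finitely many objects. So Lemma \ref{lem:union} identifies the left hand side with
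\[
\varinjlim_r\;{\textstyle\prod_\cU}\Ext^i_{A_r}(M_n,N_n),
\]
and the natural map is induced by inflation. The integers $f(s,q,i)$ in Lemma \ref{lem:shift} do not depend on $n$. Hence part (a) of that lemma shows that the map is surjective, and part (b) shows that it is injective. Inflation respects Yoneda products.
\end{proof}

Let $\sym_\infty$ be the union of the groups $\sym_n$, and let $Q_0S^0$ be the base point component of $\Omega^\infty\Sigma^\infty S^0$.

\begin{cor}\label{cor:ring}
For every prime $p$ and every $t\in\mathbb{Z}_p$ there are isomorphisms of graded algebras
\[
\Ext^\bullet_{\Rep(\sym_t)}(\one,\one)\;\cong\;H^\bullet(\sym_\infty,\bbf_p)\;\cong\;H^\bullet(Q_0S^0,\bbf_p).
\]
In particular, this algebra does not depend on $t$, and it is not finitely generated.
\end{cor}

\begin{proof}
By M.~Nakaoka's theorem \cite{Nak}, restriction $H^i(\sym_\infty,\bbf_p)\to H^i(\sym_n,\bbf_p)$ is surjective for all $n$ and bijective for $n$ large. These groups are finite, so their ultraproduct is $H^i(\sym_\infty,\bbf_p)$. The first isomorphism now follows from Theorem \ref{thm:deligne}. The second is the Barratt--Priddy theorem \cite{BP}. Finally, the algebra surjects onto $H^\bullet(\sym_n,\bbf_p)$ for every $n$, and the latter has Krull dimension $\lfloor n/p\rfloor$ \cite{Qu}.
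\end{proof}

\begin{thebibliography}{BDM22b}
\bibitem[BP72]{BP} M.~Barratt and S.~Priddy, \emph{On the homology of non-connected monoids and their associated groups}, Comment. Math. Helv. \textbf{47} (1972).
\bibitem[BDK15]{BDK} C.~Bowman, M.~De~Visscher and O.~King, \emph{The blocks of the partition algebra in positive characteristic}, Algebr. Represent. Theory \textbf{18} (2015).
\bibitem[BDM22a]{BDM1} C.~Bowman, S.~Doty and S.~Martin, \emph{Integral Schur--Weyl duality for partition algebras}, Algebr. Comb. \textbf{5} (2022).
\bibitem[BDM22b]{BDM2} C.~Bowman, S.~Doty and S.~Martin, \emph{An integral second fundamental theorem of invariant theory for partition algebras}, Represent. Theory \textbf{26} (2022).
\bibitem[BHP23]{BHP} R.~Boyd, R.~Hepworth and P.~Patzt, \emph{The homology of the partition algebras}, Pacific J. Math. \textbf{327} (2023).
\bibitem[CHN10]{CHN} F.~Cohen, D.~Hemmer and D.~Nakano, \emph{On the cohomology of Young modules for the symmetric group}, Adv. Math. \textbf{224} (2010).
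\bibitem[CLM76]{CLM} F.~Cohen, T.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem[DP76]{DP} C.~De~Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976).
\bibitem[Del07]{Del} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.
\bibitem[Don98]{Don} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge Univ. Press, 1998.
\bibitem[DEN04]{DEN} S.~Doty, K.~Erdmann and D.~Nakano, \emph{Extensions of modules over Schur algebras, symmetric groups and Hecke algebras}, Algebr. Represent. Theory \textbf{7} (2004).
\bibitem[Far79]{Far} F.~Farmer, \emph{Cellular homology for posets}, Math. Japon. \textbf{23} (1978/79).
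\bibitem[FS97]{FS} E.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997).
\bibitem[GHS26]{GHS} K.~Ganapathy, N.~Harman and A.~Snowden, \emph{Deligne's interpolation category in positive characteristic}, arXiv:2612.26935.
\bibitem[Gre80]{Gr} J.~A.~Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.
\bibitem[Har15]{Har} N.~Harman, \emph{Stability and periodicity in the modular representation theory of symmetric groups}, arXiv:1509.06414.
\bibitem[HN04]{HN} D.~Hemmer and D.~Nakano, \emph{Specht filtrations for Hecke algebras of type A}, J. London Math. Soc. \textbf{69} (2004).
\bibitem[Jon94]{Jo} V.~Jones, \emph{The Potts model and the symmetric group}, Subfactors (Kyuzeso, 1993), World Scientific, 1994.
\bibitem[Ker05]{Ke} M.~Kerz, \emph{The complex of words and Nakaoka stability}, Homology Homotopy Appl. \textbf{7} (2005).
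\bibitem[KN01]{KN} A.~Kleshchev and D.~Nakano, \emph{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. \textbf{201} (2001).
\bibitem[Mar94]{Ma} P.~Martin, \emph{Temperley--Lieb algebras for non-planar statistical mechanics: the partition algebra construction}, J. Knot Theory Ramifications \textbf{3} (1994).
\bibitem[NS18]{NS} R.~Nagpal and A.~Snowden, \emph{Periodicity in the cohomology of symmetric groups via divided powers}, Proc. London Math. Soc. \textbf{116} (2018).
\bibitem[Nak60]{Nak} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. \textbf{71} (1960).
\bibitem[PS05]{PS} B.~Parshall and L.~Scott, \emph{Quantum Weyl reciprocity for cohomology}, Proc. London Math. Soc. \textbf{90} (2005).
\bibitem[Qui71]{Qu} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971).
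\bibitem[Rin91]{Ri} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991).
\end{thebibliography}
\end{document}
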